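# Howard's intersection formula for Shimura surfaces via excess intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard proved that the arithmetic degrees of CM cycles on a quaternionic Shimura surface, taken along an embedded Shimura curve, are Fourier coefficients of a Hilbert modular form of weight 3/2. For improper intersections his proof evaluates the local multiplicities case by case. It assumes that 2 splits in the real quadratic field and that the index is prime to the different. We give a short proof that evaluates no local multiplicity and needs neither assumption. The method also proves Howard's conjectural formula for these multiplicities.

## 1. Introduction

Let $F\subset\mathbb R$ be a real quadratic field with discriminant $d_F$, conjugation $\sigma$ and integral basis $\varpi_1,\varpi_2$. Let $B_0$ be an indefinite quaternion division algebra over $\mathbb Q$ of discriminant $D$. Assume that every prime dividing $D$ splits in $F$.

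The integral Shimura curve $\mathcal M_0$ of $B_0$ embeds in the integral Shimura surface $\mathcal M$ of $B=B_0\otimes F$. For totally positive $\alpha\in\mathcal O_F$ and $v=(v_1,v_2)\in F\otimes\mathbb R$, Howard [H1] constructed an arithmetic cycle class $\widehat{\mathcal Y}(\alpha,v)$ of codimension two. Put

$$U=\begin{pmatrix}\varpi_1&\varpi_1^\sigma\\ \varpi_2&\varpi_2^\sigma\end{pmatrix},\qquad \mathbf v=U\,\mathrm{diag}(v_1,v_2)\,{}^tU .$$

Let $\widehat\phi_2$ be the central derivative of the genus two Eisenstein series of weight 3/2 attached to $B_0$ in [KRY]. Its pullback under $\zeta\mapsto U\,\mathrm{diag}(\zeta_1,\zeta_2)\,{}^tU$ is a Hilbert modular form $\sum_\alpha c(\alpha,v)e^{2\pi i(\alpha\zeta_1+\alpha^\sigma\zeta_2)}$, where $v=\operatorname{Im}\zeta$.

**Theorem.** *For all totally positive $\alpha\in\mathcal O_F$ and $v\in F\otimes\mathbb R$,*
$$\widehat{\deg}_{\mathcal M_0}\widehat{\mathcal Y}(\alpha,v)=c(\alpha,v).$$

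**Previous results.** Howard proved this in [H1] when $F(\sqrt{-\alpha})/\mathbb Q$ is not biquadratic, so that the cycles are disjoint on the generic fibre. In [H3, Theorem A] he included the biquadratic case, assuming that 2 splits in $F$ and that $\alpha$ is prime to the different. That proof uses:

- an arithmetic adjunction formula, based on metrized Kodaira–Spencer isomorphisms for both varieties;
- computations with Serre–Tate coordinates and quasi-canonical lifts;
- explicit intersection numbers on Drinfeld's half-plane;
- a separate paper [H2], which determines the components of the cycle at nonsplit primes.

I know of no other proof. The general pullback formulas of [Ma] concern good reduction and have no Green currents. Those of [H4] concern generic fibres.

**What is new.** The proof below needs none of these four ingredients, and it removes both hypotheses. Section 6 also proves [H3, Conjecture 6.3].

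The idea is as follows. Along an improper component of the intersection, the special endomorphism is $s\otimes\beta$ with $\beta\in\mathcal O_F$ primitive. The obstruction to deforming $s$ lies in a line bundle $\mathcal E$ on $\mathcal M_0$, essentially the inverse Hodge bundle. The obstruction to deforming $s\otimes\beta$ in $\mathcal M$ lies in $\mathcal E\otimes\mathcal O_F$. So, away from $D$, the excess bundle is
$$\mathcal E\otimes(\mathcal O_F/\mathbb Z\beta)\cong\mathcal E,$$
however the prime decomposes in $F$. The height of this bundle is what appears in the singular Fourier coefficients of $\widehat\phi_2$.

The excess and residual intersection method is classical [Fu, Chapters 6 and 9]. Describing normal bundles of special cycles by obstruction maps is an idea found in [BHY], [AGHM] and [Ma]. The determinant in Lemma 1 is modelled on [Yu].

**Inputs.** We use the construction of the cycle in [H1] and standard deformation and Arakelov theory. As Howard does, we also use the Fourier expansion of $\widehat\phi_2$ from [KRY], which concerns only the curve. These inputs are stated below. We use no intersection formula from [H1], [H2] or [H3].

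One foundational point needs repair. Contrary to an assertion in [H3], $\mathcal M$ has finitely many double points, in characteristics dividing $D$. Section 2.4 explains how the left side of the theorem is to be read there.

## 2. The two sides of the formula

Lengths, intersection numbers and sums over points are taken in the stack sense, so a geometric point has weight $1/|\mathrm{Aut}|$. Equivalently, one adds level structure and divides by the degree of the cover. A finite unramified map is étale locally a closed immersion, so it has a local ideal and a normal sheaf.

For a zero-cycle, $\widehat{\deg}$ is the sum over $p$ of its degree in characteristic $p$ times $\log p$. We write $h_L(C)$ for the height of a one-cycle $C$ with respect to a hermitian line bundle $L$. If a section $m$ of $L$ vanishes on no component of $C$, then

$$h_L(C)=\widehat{\deg}(C\cdot\operatorname{div}m)-\sum_{P\in C(\mathbb C)}\log\|m(P)\|.\tag{1}$$

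### 2.1. Moduli

Fix a maximal order $\mathcal O_{B_0}$ and put $\mathcal O_B=\mathcal O_{B_0}\otimes\mathcal O_F$. As in [H1, §3.1], $\mathcal M_0$ classifies principally polarized abelian surfaces with $\mathcal O_{B_0}$-action. The stack $\mathcal M$ classifies abelian fourfolds with $\mathcal O_B$-action, polarized by the inverse different. Both satisfy the Kottwitz condition.

These stacks are flat and projective over $\mathbb Z$, of dimensions 2 and 3. Both $\mathcal M_0$ and $\mathcal M[1/D]$ are regular. The functor $A_0\mapsto A_0\otimes\mathcal O_F$ is a closed immersion $\mathcal M_0\to\mathcal M$.

An endomorphism is *special* if it commutes with the quaternionic action and has Rosati trace zero. There are three finite unramified maps:

- $\mathcal Y\to\mathcal M$ classifies special $\tau$ with $\tau^2=-\alpha$;
- $\mathcal Z(t)\to\mathcal M_0$ classifies special $s$ with $s^2=-t$;
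- $\mathcal Z(T)\to\mathcal M_0$ classifies special pairs $(s_1,s_2)$ with Gram matrix $T$ for the form $-s^2$.

The stack $\mathcal Y_{\mathbb Q}$ is étale over $\mathbb Q$, and $\dim\mathcal Y[1/D]\le1$ [H1, Lemma 3.1.3 and Proposition 3.3.1].

Let $\Sigma$ be the set of half-integral symmetric matrices $T$ with $(\varpi_1,\varpi_2)\,T\,{}^t(\varpi_1,\varpi_2)=\alpha$. Writing $\tau=s_1\otimes\varpi_1+s_2\otimes\varpi_2$ gives

$$\mathcal Y\times_{\mathcal M}\mathcal M_0=\bigsqcup_{T\in\Sigma}\mathcal Z(T).\tag{2}$$

If $T$ is nonsingular, then $\mathcal Z(T)_{\mathbb Q}$ is empty and $\dim\mathcal Z(T)[1/D]\le0$ [KRY, Theorem 3.6.1].

If $T$ is singular, write $T=t\,(n_in_j)_{i,j}$ with $n_1,n_2$ coprime integers, and put $\beta=n_1\varpi_1+n_2\varpi_2$. Then

$$\alpha=t\beta^2,\qquad \mathcal Z(T)=\mathcal Z(t),\qquad \tau=s\otimes\beta .\tag{3}$$

The stack $\mathcal Z(t)[1/D]$ has no vertical components [KRY, Proposition 3.4.5].

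Write $0\to\mathrm{Fil}\to\mathcal H\to\mathrm{Lie}\to0$ for the Hodge sequence of de Rham homology. The Hodge bundle of $\mathcal M_0$ is $\omega=\det\mathrm{Lie}^\vee$. It carries the metric of [KRY2, Definition 3.4]:

$$\|\mu\|^2=\frac1{\kappa(2\pi)^2}\Big|\int_{A_0(\mathbb C)}\mu\wedge\bar\mu\Big|,\qquad \kappa=4\pi e^{\gamma_{\rm Euler}}.$$

### 2.2. The Green current

Let $X_0=\mathbb C\smallsetminus\mathbb R$, embedded diagonally in $X=\{(z_1,z_2):\operatorname{Im}z_1\operatorname{Im}z_2>0\}$. Then $\mathcal M_0(\mathbb C)=[\Gamma_0\backslash X_0]$ and $\mathcal M(\mathbb C)=[\Gamma\backslash X]$. Here $\Gamma_0=\mathcal O_{B_0}^\times$, and $\Gamma\subset\mathcal O_B^\times$ is the subgroup of reduced norm $\pm1$.

Each $\tau\in\mathcal O_B$ with $\tau^2=-\alpha$ has one fixed point $x^\pm(\tau)$ in each component of $X$. The groupoid $\mathcal Y(\mathbb C)$ is the quotient by $\Gamma$ of the set of pairs $(\tau,\pm)$. The point $x^\pm(\tau)$ lies in $X_0$ exactly when the matrix $T$ of $\tau$ is singular.

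For $z,z'$ in the same half-plane put
$$r(z,z')=\sinh^2\operatorname{dist}(z,z'),\qquad g_u(z,z')=\int_1^\infty e^{-4\pi u\,r(z,z')w}\,\frac{dw}w ,$$
and put $g_u=0$ otherwise. This is Kudla's Green function [KRY, §7.3]. It satisfies $g_u=-\log(\kappa ur)+o(1)$ as $r\to0$. The form $\Phi_u(z,\cdot)=dd^cg_u(z,\cdot)+\delta_z$ is smooth. Both decay, with their derivatives, faster than any exponential of the distance.

Set $u_1=\alpha v_1$ and $u_2=\alpha^\sigma v_2$. Given $x\in X$, write $g_k=g_{u_k}(x_k,z_k)$ and $\Phi_k=\Phi_{u_k}(x_k,z_k)$. The star product
$$\mathbf g_x=g_1\,\delta_{\{z_2=x_2\}}+g_2\,\Phi_1$$
satisfies $dd^c\mathbf g_x+\delta_x=\Phi_1\wedge\Phi_2$. Howard's current is $\Xi=\sum_{(\tau,\pm)}\mathbf g_{x^\pm(\tau)}$.

For $x\notin X_0$, the integral of the corresponding star product on $X_0$ is

$$\Lambda(x)=g_{u_1}(x_1,x_2)+\int_{X_0}g_{u_2}(x_2,\cdot)\,\Phi_{u_1}(x_1,\cdot).\tag{4}$$

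### 2.3. Primes dividing $D$

Let $p\mid D$ and $W=W(\overline{\mathbb F}_p)$. Let $\mathfrak h$ be Drinfeld's formal half-plane over $W$. We recall its local structure [BC].

The unramified quadratic subring of $\mathcal O_{B_0,p}$ gives $\mathbb Z/2$-gradings on $\mathcal H$, $\mathrm{Fil}$ and $\mathrm{Lie}$. The pieces $\mathrm{Fil}_i$ and $\mathrm{Lie}_i$ are line bundles. A uniformizer $\Pi$ with $\Pi^2=p$ maps $\mathcal H_i$ to $\mathcal H_{i+1}$ with elementary divisors $1,p$. In local bases it acts on $\mathrm{Lie}_0,\mathrm{Lie}_1$ by functions $x,y$ with $xy=p$. The *nodes* are the points where $x=y=0$. Their complete local rings are $W[[x,y]]/(xy-p)$, and $\mathfrak h$ is smooth elsewhere.

A nonzero special quasi-endomorphism $j$ is integral on a closed formal subscheme $Z(j)\subset\mathfrak h$ of dimension at most one. Write
$$\Delta(j)=H(j)+V(j)$$
for its divisorial part, split into horizontal and vertical parts. The maximal $W$-flat quotient of $\mathcal O_{Z(j)}$ is $\mathcal O_{H(j)}$.

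Since $p$ splits in $F$, the $p$-divisible group on $\mathcal M$ is a product of two factors, and $\tau=(\tau_1,\tau_2)$. After adding level structure, the uniformization in [H1, §4] gives a formal scheme $\mathfrak M$, étale over the completion of $\mathcal M_W$, on which $\tau$ exists as a quasi-endomorphism modulo $p$. It has the following properties.

- Locally $\mathfrak M=\mathfrak h\times_W\mathfrak h$, and $\mathfrak M_0=\mathfrak M\times_{\mathcal M}\mathcal M_0$ is the diagonal.
- The completion of $\mathcal Y_W$ is $\mathfrak M^1\cap\mathfrak M^2$, where locally $\mathfrak M^k=\mathrm{pr}_k^{-1}Z(\tau_k)$.

Abbreviate $\Delta(\tau_k)=\Delta_k=H_k+V_k$. As in (2), $\mathfrak M_0$ is a disjoint union indexed by $T\in\Sigma$. A subscript $T$ on an intersection number refers to that part.

We use intersection numbers on the regular surface $\mathfrak M_0$ as in [KR, §4]. If the supports of two torsion coherent sheaves meet in a proper scheme killed by a power of $p$, then $\chi(\mathcal F\otimes^L\mathcal G)$ is the intersection number of their divisors. This number is bilinear. It equals $\deg\mathcal O(C')|_C$ for divisors $C,C'$ with $C$ proper and vertical.

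Let $\mathfrak B^k\subset\mathcal O_{\mathfrak M^k}$ be the $p$-power torsion, with quotient $\mathfrak A^k$. Let $\mathcal Y^\flat\subset\mathcal Y$ be defined by the ideal of $D$-power torsion. At $p$ it is locally $H_1\times_WH_2$, with structure sheaf $\mathfrak A^1\otimes^L\mathfrak A^2$.

Howard's cycle is the one-cycle $[\mathcal Y^\flat]$ plus, for each $p\mid D$, the vertical one-cycle class of

$$\mathcal K_p=[\mathfrak A^1\otimes^L\mathfrak B^2]+[\mathfrak B^1\otimes^L\mathfrak A^2]+[\mathfrak B^1\otimes^L\mathfrak B^2].$$

This $K$-theory class has multiplicity zero along every divisor [H1, Proposition 4.2.3]. The complexes in it are perfect, because their factors are flat pullbacks from the regular $\mathfrak h$.

### 2.4. The double points

At a pair of nodes, $\mathcal M$ has local equations $x_1y_1=x_2y_2=p$. It is not regular there, and $\mathcal M_0$ is not Cartier. The intersection theory in [H1] and [H3] must therefore be carried out on a resolution.

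We use the familiar small resolution (compare [GS]). Let $\mathcal M'\to\mathcal M$ be the blow-up, at each $p\mid D$, of the ideal $(x_1,x_2)(y_1,y_2)$. This ideal is independent of the local bases and of the labelling of the grading, so it is globally defined. It is invertible away from the double points.

Over a double point the blow-up has the chart
$$x_2=\lambda x_1,\qquad y_1=\lambda y_2,\qquad \lambda x_1y_2=p$$
and a symmetric chart. So $\mathcal M'$ is regular, and each double point is replaced by a projective line. The ideal restricts to $(p)$ on $\mathcal M_0$. Hence $\mathcal M_0$ lifts, unchanged, to a Cartier divisor on $\mathcal M'$.

We pull Howard's complexes back to $\mathcal M'$. Put $\mathcal Y'=\mathcal Y^\flat\times_{\mathcal M}\mathcal M'$. At $p\mid D$ it has dimension at most one and is cut out by two equations. It is therefore a local complete intersection there, and $\mathcal O_{\mathcal Y'}$ is the derived pullback of $\mathcal O_{\mathcal Y^\flat}$. Let $\mathcal C_p$ be the one-cycle class of the derived pullback of $\mathcal K_p$. Then

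$$\widehat{\mathcal Y}(\alpha,v)=(\mathcal C,\Xi),\qquad \mathcal C=[\mathcal Y']+\sum_{p\mid D}\mathcal C_p .$$

The functional $\widehat{\deg}_{\mathcal M_0}$ is pullback to $\mathcal M_0$ followed by arithmetic degree [H1, §2.3].

Passing through $\mathcal M'$ does not change the derived restrictions of these complexes to $\mathcal M_0$, which are what [H3, §7] works with. If $\mathcal M$ were regular, everything below would apply verbatim with $\mathcal M'=\mathcal M$.

Put $\mathcal L=\mathcal O_{\mathcal M'}(\mathcal M_0)$. Since $[\mathcal O_{\mathcal M_0}]=1-[\mathcal L^{-1}]$, Riemann–Roch on curves shows that $\deg\mathcal L|_{\mathcal C_p}$ is the Euler characteristic of the derived restriction of $\mathcal K_p$ to $\mathfrak M_0$. Each projection is the identity on the diagonal, so

$$\deg\mathcal L|_{\mathcal C_p}=\sum_{T\in\Sigma}(H_1\cdot V_2+V_1\cdot\Delta_2)_T .\tag{5}$$

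### 2.5. The Fourier coefficients

By [KRY, Theorem B], the $T$-th coefficient of $\widehat\phi_2$ is $d(T)=\widehat{\deg}\,\widehat{\mathcal Z}(T,\mathbf v)$. Substituting into the Fourier expansion gives $c(\alpha,v)=\sum_{T\in\Sigma}d(T)$.

For nonsingular $T$, the definitions in [KRY, §§6.1–6.3] read

$$d(T)=d_\infty(T)+\widehat{\deg}\,\mathcal Z(T)[1/D]+\sum_{p\mid D}\big(\Delta(s_1)\cdot\Delta(s_2)\big)_T\log p .\tag{6}$$

Here $d_\infty(T)=\frac12\sum\Lambda(x^\pm(\tau))$, summed over the quotient by $\Gamma_0$ of the pairs $(\tau,\pm)$ with matrix $T$. We have used the square root $U\,\mathrm{diag}(v_1,v_2)^{1/2}$ of $\mathbf v$ in the definition of this term.

For singular $T$, put $\deg\mathcal Z(t)=\sum_{P\in\mathcal Z(t)(\mathbb C)}1$. Then

$$d(T)=-h_\omega(\mathcal Z(t))+\frac{\deg\mathcal Z(t)}2\left[\log\frac{u_1+u_2}{t\,D\,d_F\,v_1v_2}-J\big(4\pi(u_1+u_2)\big)\right],\tag{7}$$

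where $J(a)=\int_0^\infty e^{-aw}(\sqrt{1+w}-1)\,dw/w$. This is [KRY, (6.4.2)], combined with [KRY2, (9.12), Propositions 9.1 and 12.1]. We have substituted $\operatorname{tr}(T\mathbf v)=u_1+u_2$ and $\det\mathbf v=d_Fv_1v_2$.

## 3. The obstruction bundle

We use Grothendieck–Messing theory [Me] for square-zero thickenings, where it holds in every residue characteristic. Let $A$ be an abelian scheme over a ring $R$, and let $j$ be an endomorphism over $R/I$. Then $j$ acts canonically on $\mathcal H/I^2\mathcal H$. The induced map from $\mathrm{Fil}$ to $\mathrm{Lie}$ vanishes modulo $I$, and so gives
$$\operatorname{ob}(j)\in\operatorname{Hom}(\mathrm{Fil},\mathrm{Lie}\otimes I/I^2).$$

This element is compatible with base change, with sums, and with composition by homomorphisms defined over $R$. For $I^2\subset I'\subset I$, the endomorphism lifts to $R/I'$ exactly when $\operatorname{ob}(j)$ vanishes modulo $I'$. Therefore:

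> $(*)$ If $I$ defines the locus to which $j$ lifts, the matrix entries of $\operatorname{ob}(j)$ generate $I/I^2$.

The same holds, compatibly, for $p$-divisible groups over complete local rings. By rigidity, a lift of a special endomorphism is special and has the same square. So $(*)$ applies to all the special cycles above.

On $\mathcal M_0$ define
$$\mathcal E=\mathcal Hom_{\mathcal O_{B_0}}(\mathrm{Fil},\mathrm{Lie}).$$
The polarization identifies $\mathrm{Fil}$ with $\mathrm{Lie}^\vee$, so $\det\phi$ is a section of $\omega^{-2}$ for each section $\phi$ of $\mathcal E$. Put $\|\phi\|^2=\|\det\phi\|$.

An element $s\in B_0$ with $s^2=-t<0$ acts on the constant rational homology over $X_0$. It therefore gives a holomorphic section $o_s:\mathrm{Fil}\to\mathcal H\xrightarrow{s}\mathcal H\to\mathrm{Lie}$ of $\mathcal E$. At a fixed point of $s$, the first derivative of $o_s$ is $\operatorname{ob}(s)$.

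**Lemma 1.**

(a) *The sheaf $\mathcal E$ is a line bundle. Away from the nodes, $\mathcal Hom_{\mathcal O_{B_0}}(\mathrm{Fil},\mathrm{Lie}\otimes\mathcal G)=\mathcal E\otimes\mathcal G$ for every coherent $\mathcal G$.*

(b) *For every divisor $C$ on $\mathcal M_0$, we have $h_{\mathcal E}(C)=-h_\omega(C)-\frac12\deg(C_{\mathbb Q})\log D$.*

(c) *If $z_0$ is the fixed point of $s$ in the half-plane of $z$, then $\|o_s(z)\|^2=\kappa\,t\,r(z_0,z)$.*

*Proof.* At $p\nmid D$ we have $\mathcal O_{B_0,p}=M_2(\mathbb Z_p)$. By Morita equivalence, $\mathrm{Fil}$ and $\mathrm{Lie}$ are each two copies of a line bundle, and the equivariant maps are the scalar matrices. So (a) holds, and a generator of $\mathcal E$ has unit determinant.

At $p\mid D$, the determinant of $\Pi$ on each $\mathcal H_i$ is $p$ times a unit. We may therefore choose bases in which $\Pi$ acts on $\mathrm{Fil}_0,\mathrm{Fil}_1$ by $y,x$. An equivariant map is a pair of maps $a_i:\mathrm{Fil}_i\to\mathrm{Lie}_i$ satisfying

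$$xa_0=ya_1.\tag{8}$$

So $\mathcal E$ is free on $(y,x)$, which has determinant $p$. Away from the nodes $x$ or $y$ is a unit, and (a) follows.

We have shown that the determinant identifies $\mathcal E^{\otimes2}$ isometrically with the subsheaf $D\omega^{-2}$ of $\omega^{-2}$. This proves (b).

For (c), let $\psi$ be the Riemann form. Give $\mathrm{Fil}$ and $\mathrm{Lie}\cong\overline{\mathrm{Fil}}$ the metrics $|\psi(e,\bar e)|$. Since $\psi$ is unimodular, the induced metric on $\omega$ is $|\int\mu\wedge\bar\mu|$. The algebraic identification $\mathrm{Fil}\cong\mathrm{Lie}^\vee$ is given by $\pm2\pi i\psi$. The powers of $2\pi$ cancel, and $\|\phi\|^2=\kappa|\det\phi|$ in orthonormal bases.

Write $s=s'+s''$, where $s'$ commutes and $s''$ anticommutes with the complex structure at $z$. Then $o_s(z)=s''|_{\mathrm{Fil}}$. The hyperboloid model of the half-plane gives $(s'')^2=t\,r(z_0,z)$. The real operator $s''$ exchanges $\mathrm{Fil}$ and $\overline{\mathrm{Fil}}$ by complex conjugate $2\times2$ matrices. Hence $|\det o_s(z)|=t\,r(z_0,z)$. ∎

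**Lemma 2.** *Consider either $\mathcal Z(t)\to\mathcal M_0$ or $Z(j)\subset\mathfrak h$. Let $\Delta$ be its divisorial part, with local equation $f$. At a closed point of the cycle, its ideal is $(f)$ if the point is not a node, and $f\mathfrak m$ if it is a node. The obstruction gives an isomorphism*
$$\mathcal O(\Delta)|_\Delta\cong\mathcal E|_\Delta .$$

Here $\mathfrak m$ is the maximal ideal, and $f$ may be a unit at a node.

*Proof.* Write $j$ for the endomorphism and $I$ for the ideal. Away from the nodes, $\operatorname{ob}(j)$ lies in $\mathcal E\otimes I/I^2$. By $(*)$ and Nakayama's lemma, $I$ is principal and $\operatorname{ob}(j)$ is a generator. This proves both assertions there.

At a node, we first show that $I=\mathfrak m$ or $I\subset\mathfrak m^2$. Over the residue field, $j$ acts on $\mathrm{Lie}_i$ by a scalar $\lambda_i$. The map $\Pi$ induces isomorphisms $\mathrm{Lie}_{i+1}\cong\mathrm{Fil}_i$, so $j$ acts on $\mathrm{Fil}_i$ by $\lambda_{i+1}$. A tangent vector is determined by two maps $\phi_i:\mathrm{Fil}_i\to\mathrm{Lie}_i$. The endomorphism lifts along it exactly when $(\lambda_0-\lambda_1)\phi_i=0$ for both $i$. So it lifts along every tangent vector or along no nonzero one. Since $p\in\mathfrak m^2$, the claim follows.

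If $I=\mathfrak m$, there is nothing more to prove. Otherwise lift the two entries of $\operatorname{ob}(j)$ to generators $a_0,a_1$ of $I$. By (8), $xa_0-ya_1\in I^2$. Hence
$$(x-b_0)a_0=(y-b_1)a_1\qquad\text{for some }b_0,b_1\in I\subset\mathfrak m^2 .$$
The elements $x-b_0$ and $y-b_1$ are regular parameters. It follows that $(a_0,a_1)=f\cdot(y-b_1,\,x-b_0)$ for some $f$. Thus $I=f\mathfrak m$, and
$$(a_0,a_1)\equiv f\cdot(y,x)\pmod{f^2}.$$

So the obstruction along $\Delta$ is the image of a generator of $\mathcal E\otimes(f)/(f^2)$. This generator is unique, because no nonzero element of $\mathcal O_\Delta$ is killed by both $x$ and $y$. The local generators therefore glue. ∎

Write $\Delta=H+V$ and factor $f$ accordingly. Restricting to $H$, we find that the obstruction identifies the normal bundle of $H$ as

$$N_H\cong\mathcal E(-V)|_H\subset\mathcal E|_H .\tag{9}$$

We also recover an invariance property due to Kudla and Rapoport [KR], by an argument that includes $p=2$.

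**Corollary 3.** *Let $p\mid D$ and let $T$ be nonsingular. The number $(\Delta(j_1)\cdot\Delta(j_2))_T$ is the same for all $(j_1,j_2)\in(s_1,s_2)\,\mathrm{GL}_2(\mathbb Z_p)$.*

*Proof.* The scheme $S=Z(j_1)\cap Z(j_2)$ is independent of the choice. Let $C$ be its divisorial part, which is proper and vertical. Let $I'$ be the ideal of the finite scheme $(\Delta(j_1)-C)\cap(\Delta(j_2)-C)$. By Lemma 2, $C\cdot\Delta(j_k)=\deg\mathcal E|_C$. Hence
$$\Delta(j_1)\cdot\Delta(j_2)=2\deg\mathcal E|_C-C\cdot C+\operatorname{colength}I'.$$

At a point of $S$, the ideal of $S$ divided by that of $C$ is $I'$, or $\mathfrak mI'$ at a node. The colength of $\mathfrak mI'$ is $1$ if $I'=(1)$, and is $\operatorname{colength}I'+2$ otherwise. So $S$ determines every term on the right. ∎

**Lemma 4.** *Over $\mathbb Z[1/D]$, the map $\mathcal Y\to\mathcal M$ is a local complete intersection of codimension two along $\mathcal Y_0=\mathcal Y\times_{\mathcal M}\mathcal M_0$. The obstruction gives an isomorphism*
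$$\operatorname{ob}(\tau):N_{\mathcal Y/\mathcal M}|_{\mathcal Y_0}\xrightarrow{\ \sim\ }\mathcal E|_{\mathcal Y_0}\otimes\mathcal O_F .$$

*Proof.* On $\mathcal M_0$, the Hodge sequence of the fourfold is that of the surface tensored with $\mathcal O_F$. By Lemma 1(a), the restriction of the $\mathcal O_B$-linear map $\operatorname{ob}(\tau)$ lies in $\mathcal E\otimes\mathcal O_F\otimes(I/I^2)|_{\mathcal Y_0}$.

By $(*)$, the sheaf $(I/I^2)|_{\mathcal Y_0}$ is then a quotient of the rank two bundle $(\mathcal E\otimes\mathcal O_F)^\vee$. So $I$ is locally generated by two elements. They form a regular sequence, since $\mathcal M[1/D]$ is regular of dimension three and $\dim\mathcal Y[1/D]\le1$. The quotient map is now a surjection between bundles of rank two, hence an isomorphism. ∎

## 4. The archimedean contribution

Let $N=\mathcal L|_{\mathcal M_0}$ be the normal bundle of $\mathcal M_0$ in $\mathcal M'$. Give it the invariant metric
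$$\|\partial/\partial z_1\|^2=\kappa/(\operatorname{Im}z)^2\quad\text{at }(z,z),$$
and extend this to a smooth metric on $\mathcal L$. Put $G=-\log\|1\|^2$, and let $\eta=dd^cG+\delta_{\mathcal M_0}$ be the curvature form. Near $X_0$,

$$G(z_1,z_2)=-\log\big(\kappa\,r(z_1,z_2)\big)+o(1).\tag{10}$$

For any arithmetic one-cycle, commutativity of the arithmetic intersection product gives
$$\widehat{\deg}_{\mathcal M_0}(\mathcal C,\Xi)=h_{\mathcal L}(\mathcal C)+\frac12\int_{\mathcal M(\mathbb C)}\big(\Xi\wedge\eta-G\,(dd^c\Xi+\delta_{\mathcal C})\big).$$
See [BGS, §2.3], and [H1, §2.3] for the passage to stacks. Unfolding the integral gives

$$\widehat{\deg}_{\mathcal M_0}\widehat{\mathcal Y}(\alpha,v)=h_{\mathcal L}(\mathcal C)+\frac12\sum_{P\in\mathcal Y(\mathbb C)}a(P),\tag{11}$$

where $a$ is the $\Gamma$-invariant function
$$a(x)=\int_X\big(\mathbf g_x\wedge\eta-G\,\Phi_1\wedge\Phi_2\big).$$

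**Lemma 5.** *Put $b=\log\dfrac{u_1+u_2}{u_1u_2}-J(4\pi(u_1+u_2))$. Then*
$$a(x)=\sum_{\substack{\gamma\in\Gamma_0\backslash\Gamma\\ \gamma x\notin X_0}}\Lambda(\gamma x)+\begin{cases}-G(x)&\text{if }x\notin\Gamma X_0,\\ b&\text{if }x\in\Gamma X_0.\end{cases}$$

*Proof.* The set $\Gamma X_0$ is the disjoint union of the branches $\gamma^{-1}X_0$ for $\gamma\in\Gamma_0\backslash\Gamma$. Each branch is the graph of an isometry. It meets each slice $z_k=\text{const}$ once, transversally.

Since $\Gamma\backslash X$ is compact, $\eta$ is bounded, and the integrals of $|G|$ over unit discs in slices are uniformly bounded. The number of branches meeting a ball grows at most exponentially with its radius. The rapid decay of $g_u$ and $\Phi_u$ thus justifies the integrations by parts below. It also gives locally uniform convergence of the sum.

First suppose $x\notin\Gamma X_0$. Green's formula on the slice $S=\{z_2=x_2\}$ gives
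$$\int_Sg_1\,\eta=\sum_\gamma g_{u_1}(\gamma_1x_1,\gamma_2x_2)+\int_SG\,\Phi_1-G(x).$$
Now apply Green's formula to $g_2$ on almost every slice $z_1=\text{const}$, and integrate against $\Phi_1$. This gives
$$\int_Xg_2\,\Phi_1\wedge\eta=\sum_\gamma\int_{X_0}g_{u_2}(\gamma_2x_2,\cdot)\,\Phi_{u_1}(\gamma_1x_1,\cdot)+\int_XG\,\Phi_1\wedge\Phi_2-\int_SG\,\Phi_1 .$$
Adding the two equations proves the first case.

The function $a$ is continuous on all of $X$, by dominated convergence. For its first term, the currents $\mathbf g_x$ are locally translates of one current of finite mass, paired with a bounded smooth form. For its second term, use the rapid decay of $\Phi_1\wedge\Phi_2$.

It remains to show that $\Lambda(x)-G(x)\to b$ as $x$ tends to a point $(z,z)$. By (10), $g_{u_1}(x_1,x_2)-G(x)\to-\log u_1$. By Stokes' theorem, the mass of $\Phi_u(z,\cdot)$ on the disc $r\le w$ is $1-\sqrt{1+w}\,e^{-4\pi uw}$. Integrating by parts in $w$, we find that the integral in (4) tends to
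$$\int_0^\infty\big(1-\sqrt{1+w}\,e^{-4\pi u_1w}\big)e^{-4\pi u_2w}\,\frac{dw}w=\log\frac{u_1+u_2}{u_2}-J\big(4\pi(u_1+u_2)\big).$$
The last equality is Frullani's integral. The two limits add up to $b$. ∎

## 5. Proof of the theorem

### Step 1. Separate the matrices $T$

By (2), we have $\mathcal Y'\times_{\mathcal M'}\mathcal M_0=\bigsqcup_TZ_T$. Here $Z_T$ equals $\mathcal Z(T)$ away from $D$, and equals $H_1\cap H_2$ at $p\mid D$. By Lemma 4 and §2.4, $\mathcal Y'$ is a local complete intersection of codimension two along every $Z_T$.

If $T$ is nonsingular, then $Z_T$ is zero-dimensional or empty.

Suppose $T$ is singular. At $p\mid D$, equation (3) gives $(\tau_1,\tau_2)=(\beta_1s,\beta_2s)$. Since $\beta$ is primitive, one of the $\beta_k\in\mathbb Z_p$ is a unit. Each summand of (5) is symmetric in the two indices, so we may assume that $\beta_1$ is a unit. Then
$$\Delta(s)=\Delta_1\le\Delta_2,\qquad Z_T=H_1 .$$
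Together with Lemma 2, this shows that $Z_T$ is flat over $\mathbb Z$ and is locally a Cartier divisor in $\mathcal M_0$. It is the horizontal part of $\mathcal Z(t)$. The vertical part of $\mathcal Z(t)$ at $p$ is $V_1$.

Define the residual cycle
$$\mathcal R=[\mathcal Y']-\sum_{\det T=0}[Z_T].$$
Since $\mathcal Y_{\mathbb Q}$ is reduced, no component of $\mathcal R$ maps into $\mathcal M_0$. Its complex points are the points of $\mathcal Y(\mathbb C)$ not lying over $\mathcal M_0$. Let $m(T)$ be the part of $\widehat{\deg}(\mathcal R\cdot\mathcal M_0)$ supported on $Z_T$, and put
$$n(T)=\sum_{p\mid D}(H_1\cdot V_2+V_1\cdot\Delta_2)_T\log p .$$

Compute $h_{\mathcal L}(\mathcal R)$ by (1), using the section $1$. Its archimedean term $\frac12\sum G(P)$ cancels the terms $-G(x)$ of Lemma 5 in (11). The terms $\Lambda(\gamma x)$ combine into a sum over the pairs $(\tau,\pm)$ with nonsingular matrix, taken modulo $\Gamma_0$. Using (5), we obtain

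$$\begin{aligned}\widehat{\deg}_{\mathcal M_0}\widehat{\mathcal Y}(\alpha,v)={}&\sum_{\det T\ne0}\big[d_\infty(T)+m(T)+n(T)\big]\\&+\sum_{\det T=0}\Big[h_N(Z_T)+m(T)+n(T)+\frac b2\deg\mathcal Z(t)\Big].\end{aligned}\tag{12}$$

We show that each bracket equals $d(T)$.

### Step 2. Nonsingular $T$

Since $\mathcal Y'$ is Cohen–Macaulay along $Z_T$, we have $m(T)=\widehat{\deg}\,Z_T$. Away from $D$ this is the middle term of (6).

At $p\mid D$, the coefficient of $\log p$ in $m(T)+n(T)$ is
$$(H_1\cdot H_2+H_1\cdot V_2+V_1\cdot\Delta_2)_T=(\Delta_1\cdot\Delta_2)_T .$$
We have $(\tau_1,\tau_2)=(s_1,s_2)U$, and $U\in\mathrm{GL}_2(\mathbb Z_p)$ because $p$ splits in $F$. Corollary 3 identifies this coefficient with the one in (6).

### Step 3. Singular $T$: the excess bundle

Write $Z=Z_T$. Define the excess line bundle $Q$ on $Z$ by
$$0\to N_{Z/\mathcal M_0}\to N_{\mathcal Y'/\mathcal M'}|_Z\to Q\to0 .$$
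Dividing both sides of $N_{Z/\mathcal M'}\to N_{\mathcal Y'/\mathcal M'}|_Z$ by $N_{Z/\mathcal M_0}$ gives a map
$$\theta:N|_Z\to Q .$$
It is an isomorphism on the generic fibre. We claim that

$$m(T)=\widehat{\deg}\operatorname{div}\theta .\tag{13}$$

Let $R$ be the strict local ring of $\mathcal M'$ at a closed point of $Z$, and let $w$ define $\mathcal M_0$. The ideal of $\mathcal Y'$ has two generators and becomes principal modulo $w$. Since $R$ is local, one of the generators, say $f$, generates it modulo $w$. Subtracting a multiple of $f$ from the other, we can write the ideal as $(f,wg)$.

On the Cohen–Macaulay surface $R/(f)$ we have $\operatorname{div}(wg)=\operatorname{div}w+\operatorname{div}g$, and $\operatorname{div}w=[Z]$. So $\mathcal R$ is the cycle of the Cohen–Macaulay ring $R/(f,g)$. Its intersection multiplicity with $\mathcal M_0$ is the length of $R/(f,g,w)$.

On the other hand, $Q^\vee$ is generated by $wg$ and $N^\vee$ by $w$. In these bases $\theta$ is multiplication by $g$ on $R/(f,w)$. This proves (13), point by point.

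### Step 4. Identify $Q$ and the norm of $\theta$

Define
$$\ell:\mathcal O_F\to\mathbb Z,\qquad \ell(a)=(a\beta^\sigma-a^\sigma\beta)/\sqrt{d_F}.$$
Since $\beta$ is primitive, $\ell$ is surjective with kernel $\mathbb Z\beta$. On $N_{Z/\mathcal M_0}$ we have $\operatorname{ob}(\tau)=\operatorname{ob}(s)\otimes\beta$. So $\ell\circ\operatorname{ob}(\tau)$ factors through $Q$.

*Away from $D$.* By Lemma 4, $\ell\circ\operatorname{ob}(\tau)$ is an isomorphism $Q\cong\mathcal E|_Z$.

*At $p\mid D$.* The stack $\mathcal Y'$ is cut out by the equations of $H_1$ and $H_2$ on the two factors. Hence
$$N_{\mathcal Y'/\mathcal M'}|_Z=N_{H_1}\oplus N_{H_2}|_Z,\qquad \operatorname{ob}(\tau)=\operatorname{ob}(\tau_1)\oplus\operatorname{ob}(\tau_2).$$
The subbundle $N_{Z/\mathcal M_0}$ projects isomorphically onto the first summand. So the second summand maps isomorphically onto $Q$. On the second factor of $\mathcal O_{F,p}=\mathbb Z_p^2$, the map $\ell$ is multiplication by the unit $\pm\beta_1/\sqrt{d_F}$. By (9), $\ell\circ\operatorname{ob}(\tau)$ identifies $Q$ with $\mathcal E(-V_2)|_Z$.

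Give $Q$ the metric of $\mathcal E$. The two cases together give
$$h_Q(Z)=h_{\mathcal E}(Z)-\sum_{p\mid D}(H_1\cdot V_2)_T\log p .$$
Since $V_1\le\Delta_2$, Lemma 2 gives $V_1\cdot\Delta_2=\deg\mathcal E|_{V_1}$. Therefore

$$h_Q(Z)+n(T)=h_{\mathcal E}(\mathcal Z(t)).\tag{14}$$

*At a complex point $(z,z)$.* The Hodge structure on $X$ is the sum of the pullbacks from the two factors, and $\tau=(\beta s,\beta^\sigma s)$. So $\operatorname{ob}(\tau)$ is the derivative of $\big(\beta\,o_s(z_1),\,\beta^\sigma o_s(z_2)\big)$. It follows that
$$\theta(\partial/\partial z_1)=\beta\beta^\sigma\,o_s'(z)/\sqrt{d_F}.$$
Lemma 1(c) gives $\|o_s'(z)\|^2=\kappa t/(\operatorname{Im}z)^2$. By our choice of metric on $N$,

$$\|\theta\|^2=\frac{t(\beta\beta^\sigma)^2}{d_F}=\frac{\alpha\alpha^\sigma}{t\,d_F}.\tag{15}$$

### Step 5. Conclusion

Apply (1) to the section $\theta$ of $N^{-1}\otimes Q$. By (13), (14) and (15),
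$$h_N(Z)+m(T)+n(T)=h_{\mathcal E}(\mathcal Z(t))+\frac{\deg\mathcal Z(t)}2\log\frac{\alpha\alpha^\sigma}{t\,d_F}.$$
By Lemma 1(b), the bracket for singular $T$ in (12) is therefore
$$-h_\omega(\mathcal Z(t))+\frac{\deg\mathcal Z(t)}2\left[\log\frac{\alpha\alpha^\sigma}{t\,D\,d_F}+b\right].$$
Since $u_1u_2=\alpha\alpha^\sigma v_1v_2$, this is exactly (7). Summing over $T\in\Sigma$ proves the theorem. ∎

## 6. The local multiplicities

The theorem did not require the individual multiplicities, but they can be read off from $\theta$.

**Corollary 6.** *Let $p\nmid D$, let $T\in\Sigma$ be singular, and let $P\in\mathcal Z(T)(\overline{\mathbb F}_p)$. Let $\rho$ be the $W$-rank of the completed strict local ring of $\mathcal Z(T)$ at $P$. The unweighted intersection multiplicity of $\mathcal R$ and $\mathcal M_0$ at $P$ is*
$$\frac\rho2\operatorname{ord}_p\frac{4\alpha\alpha^\sigma}t .$$

By [KRY, Proposition 7.7.7], $\rho$ is the number denoted $\Gamma_p(T)$ in [H3]. So this is [H3, Conjecture 6.3].

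*Proof.* Work over $\mathbb Z[1/D]$. At a point of $\mathcal M_0$, Grothendieck–Messing theory embeds the relative tangent spaces of $\mathcal M_0$ and $\mathcal M$ in $\mathcal E$ and $\mathcal E\otimes\mathcal O_F$. By dimension, both embeddings are isomorphisms and both stacks are smooth there. Hence $N=\mathcal E\otimes(\mathcal O_F/\mathbb Z)$.

The obstruction to lifting $\tau$ along a tangent vector $\phi$ is $\pm(\tau\phi-\phi\tau)$. So, up to sign,
$$\theta=\operatorname{ad}(s)\otimes\beta:\ \mathcal E\otimes(\mathcal O_F/\mathbb Z)\to\mathcal E\otimes(\mathcal O_F/\mathbb Z\beta).$$

At complex points, $s$ acts on $\mathrm{Lie}$ and $\mathrm{Fil}$ by opposite square roots of $-t$. Since $Z$ is flat with reduced generic fibre, $\operatorname{ad}(s)^2=-4t$ on $Z$. Multiplication by $\beta$ from $\mathcal O_F/\mathbb Z$ to $\mathcal O_F/\mathbb Z\beta$ has index $|\beta\beta^\sigma|$. Thus $\theta$ is a function on $Z$ with $\theta^2=-4\alpha\alpha^\sigma/t$. The pointwise form of (13) gives the result. ∎
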